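\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\FS}{\mathsf{FS}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Bin}{\mathrm{Bin}}
\newenvironment{stm}[1]{\par\medskip\noindent\textbf{#1}: \itshape}{\par\medskip}
\newenvironment{proof}{\par\noindent\textbf{Proof.} }{\ \rule{0.5em}{0.5em}\par\medskip}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}

\title{On the Connectivity Threshold of Friends-and-Strangers Graphs over an Arbitrary $k$-Connected Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The friends-and-strangers graph $\FS(X,Y)$ records how people with friendship graph $Y$ can move on a graph of positions $X$ when only friends on adjacent positions may swap. Thresholds for its connectivity are known when both graphs are random and for a few special graphs $X$. We prove a bound that holds for every $X$. If $X$ is any $k$-connected graph on $n$ vertices and $Y\sim\G(n,p)$ with $(1-p)^k\le n^{-2-\varepsilon}$, then $\FS(X,Y)$ is connected with high probability. There is no restriction on $k$. The exponent $2$ is optimal for every $k$-regular $k$-connected graph with $k=n^{o(1)}$, so the result locates the threshold for all of these graphs. For example, the threshold is $p=3/4$ for the hypercube and $1-p=n^{-1/d+o(1)}$ for the $d$-dimensional torus. As a corollary, two independent copies of $\G(n,p)$ have a connected friends-and-strangers graph once $p^2\ge(2+\varepsilon)\log n/n$.
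\end{abstract}

\section{Introduction}
\subsection{Background}

The following object was introduced by Defant and Kravitz \cite{DK}.

\medskip\noindent\textbf{Definition 1.1} (\cite{DK}): Let $X$ and $Y$ be graphs on $n$ vertices. The \emph{friends-and-strangers graph} $\FS(X,Y)$ has a vertex for each bijection $\sigma:V(X)\to V(Y)$. Whenever $ab\in E(X)$ and $\sigma(a)\sigma(b)\in E(Y)$, it has an edge between $\sigma$ and $\sigma\circ(a\,b)$.
\medskip

One thinks of $V(Y)$ as people standing on the positions $V(X)$, where two friends on adjacent positions may trade places. The 15-puzzle is the case of a grid and a star. The basic question is whether every arrangement can be reached from every other, and it has been approached in three ways.
\begin{itemize}
\item \textbf{One Special Graph:} There are exact criteria when $X$ is a star \cite{Wilson}, a path or a cycle \cite{DK}, and for several other families. Jeong \cite{Jeong} found the graphs $Y$ that work for all $2$-connected $X$.
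\item \textbf{Two Dense Graphs:} Alon, Defant, and Kravitz \cite{ADK} began the study of minimum degree conditions. Bangachev \cite{Ban} determined the symmetric threshold $3n/5+O(1)$ and studied how the density of one graph can be traded against that of the other. His conjectured sufficient condition was proved by Mawhinney \cite{Maw} and strengthened in \cite{LYZZ}.
\item \textbf{Two Random Graphs:} For two independent copies of $\G(n,p)$, the threshold was shown to be $n^{-1/2+o(1)}$ in \cite{ADK}, and Milojevi\'c \cite{Mil} improved the lower bound. Krishnan \cite{Kri} and Baldissera, Dias do Couto, Griffiths, and Moreira \cite{BDGM} recently showed that for densities $p_1,p_2$ the threshold is $p_1p_2=\Theta(\log n/n)$.
\end{itemize}

The degree conditions apply to general graphs but force one of them to be very dense. The random results reach sparse graphs but say nothing about any given board $X$, such as a torus or a hypercube. We study the asymmetric question that lies between the two.

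\begin{stm}{Problem 1.2}
Given a graph $X$ on $n$ vertices, for which $p$ is $\FS(X,Y)$ connected with high probability when $Y\sim\G(n,p)$?
\end{stm}

\subsection{Main Results}
\subsubsection{Upper Bounds}

Our main result bounds the threshold for every $X$ in terms of its vertex connectivity alone.

\begin{stm}{Theorem 1.3}
Fix $\varepsilon>0$. Let $X$ be a $k$-connected graph on $n$ vertices, where $k\ge1$ may depend on $n$, and let $Y\sim\G(n,p)$. If
\[(1-p)^k\le n^{-2-\varepsilon},\]
then $\FS(X,Y)$ is connected with high probability. In particular, this holds if $p\ge(2+\varepsilon)\log n/k$.
\end{stm}

The cases $k=1,2$ follow from known results, and we prove the theorem for $k\ge3$. Connectivity cannot be replaced by minimum degree. Let $X$ be two cliques of order $n/2$ joined by one edge, and let $p=o(n^{-1/2})$. With high probability, two given people are strangers with no common friend. Place them on the ends of that edge, with the friends of each in the opposite clique. Then neither can ever move.

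If $np_1/\log n\to\infty$, then $\G(n,p_1)$ is $(1-o(1))np_1$-connected with high probability \cite[Chapter 7]{Bol}. So Theorem 1.3 contains the case of two random graphs.

\begin{stm}{Corollary 1.4}
Let $X\sim\G(n,p_1)$ and $Y\sim\G(n,p_2)$ be independent, with $np_1/\log n\to\infty$. If $p_1p_2\ge(2+\varepsilon)\log n/n$, then $\FS(X,Y)$ is connected with high probability.
\end{stm}

The constant in the main theorem of \cite{Kri} is unspecified. For sparse graphs, the value $2$ is where the expected number $n!(1-p_1p_2)^{\binom n2}$ of isolated vertices drops below one.

\subsubsection{Lower Bounds}

An isolated vertex of $\FS(X,Y)$ is a copy of $X$ in the complement of $Y$. Known embedding theorems therefore give a matching lower bound.

\begin{stm}{Proposition 1.5}
Fix $\varepsilon>0$. Let $X$ be $k$-regular and $k$-connected, with $2\le k=n^{o(1)}$, and let $Y\sim\G(n,p)$. If $(1-p)^k\ge n^{-2+\varepsilon}$, then $\FS(X,Y)$ has an isolated vertex with high probability.
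\end{stm}

Together, the two statements answer Problem 1.2 for all such graphs.

\begin{stm}{Corollary 1.6}
For every $k$-regular $k$-connected graph $X$ with $2\le k=n^{o(1)}$, the threshold for the connectivity of $\FS(X,\G(n,p))$ is given by
\[\log\frac1{1-p}=(2+o(1))\frac{\log n}{k}.\]
In particular, it is $p=3/4+o(1)$ for the hypercube, $1-p=n^{-1/d+o(1)}$ for the torus $(\mathbb Z/m\mathbb Z)^d$ with $d$ fixed, and $1-p=n^{-2/3+o(1)}$ for every $3$-connected cubic graph.
\end{stm}

The proofs for two random graphs exchange two given neighbors using auxiliary subgraphs supplied by the randomness of both graphs. Since our $X$ is arbitrary, we argue differently. We show that every arrangement has, somewhere, a group of people that can travel through $X$. This group then collects a fixed set of people who are able to carry out any rearrangement. If no group can travel, then almost every person is held back by about $k$ strangers. This accounts for $kn/2$ pairs of strangers, and the condition in Theorem 1.3 is what a union bound over the $n!$ arrangements then requires.

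Section 3 treats bounded $k$, where the group is a clique. Section 4 treats large $k$, where $Y$ may be sparse. Several ingredients have precedents. Wilson's theorem was applied inside neighborhoods in \cite{ADK,Ban}. The cliques in Section 3 behave like the holes in pebble motion \cite{KMS}. Disjoint connected dominating sets in highly connected graphs were studied in \cite{CGK}, and \cite{BDGM,Kri} also split the vertex set to gain independence.

\section{Preliminaries}
\subsection{Terminology and Notation}

\begin{itemize}
\item $N(x)$ and $N[x]$ are the open and closed neighborhoods of $x$, and $N[A]=\bigcup_{x\in A}N[x]$. The subgraph induced on $A$ is $X|_A$, and $A$ is \emph{connected} if $X|_A$ is. We write $A+x$ and $A-x$ for $A\cup\{x\}$ and $A\setminus\{x\}$.
\item Vertices of $X$ are \emph{positions} and vertices of $Y$ are \emph{people}. Two distinct people are \emph{friends} if they are adjacent and \emph{strangers} otherwise. The number of pairs of friends in $T\times H$ is $e(T,H)$.
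\item Vertices of $\FS(X,Y)$ are \emph{configurations}. Two configurations are \emph{equivalent} if they lie in the same component. A set of people is \emph{connected in $\sigma$} if it occupies a connected set of positions.
\item Logarithms are natural, $\lambda=\log\frac1{1-p}\ge p$, and whp means with probability tending to $1$ as $n\to\infty$.
\end{itemize}

We use two simple operations throughout. A person at one end of a path who is a friend of everyone else on it can \emph{walk} to the other end, which shifts the others back by one step. A clique of $Y$ that occupies a connected set can be permuted arbitrarily on that set.

Adding edges to $Y$ preserves the connectivity of $\FS(X,Y)$. In Sections 3 and 4 we therefore assume that $\varepsilon\le1/10$ and
\begin{equation}\tag{2.1}
\lambda k=(2+\varepsilon)\log n .
\end{equation}

\subsection{Related Results}

We need Wilson's theorem only for $3$-connected graphs, where it has no exceptional cases.

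\begin{stm}{Theorem 2.1 \textnormal{(\cite{Wilson})}}
Let $G$ be a $3$-connected graph on $m$ vertices. If $G$ is not bipartite, then $\FS(K_{1,m-1},G)$ is connected. Otherwise it has exactly two components, and exchanging the occupants of two leaves changes the component.
\end{stm}

\begin{stm}{Theorem 2.2 \textnormal{(\cite{Jeong})}}
If $X$ is $2$-connected and the complement of $Y$ is a forest whose component orders have greatest common divisor $1$, then $\FS(X,Y)$ is connected.
\end{stm}

\begin{stm}{Theorem 2.3 \textnormal{(\cite{Mad})}}
Every graph of average degree at least $4\ell$ has an $\ell$-connected subgraph.
\end{stm}

We also use the standard bound $\Pr[\Bin(N,p)\ge m]\le(epN/m)^m$ and the following lower tail bound, which is uniform in $p$. Let $\varphi(a)=a(2+\log(1/a))$, so that $\varphi(a)\to0$ as $a\to0$.

\begin{stm}{Lemma 2.4}
For $0<a<1$, we have $\Pr[\Bin(N,p)\le apN]\le e^{-(1-\varphi(a))\lambda N}$.
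\end{stm}
\begin{proof}
The probability is at most $(1-p)^{(1-a)N}\sum_{j\le apN}(pN)^j/j!\le e^{-(1-a)\lambda N}(e/a)^{apN}$. Now use $p\le\lambda$.
\end{proof}

\section{Upper Bounds for Bounded Connectivity: Theorem 1.3}

In this section $k$ is fixed. If $k=1$, then $Y$ is complete whp. If $k=2$, then whp the complement of $Y$ is a forest with an isolated vertex, and Theorem 2.2 applies. So let $k\ge3$.

Two people are strangers with probability $n^{-(2+\varepsilon)/k}$. By the first moment method, for any constant $v_0$ the following holds whp:
\begin{equation}\tag{3.1}
\text{any $v\le v_0$ people span at most $kv/(2+\varepsilon)$ pairs of strangers.}
\end{equation}
We assume (3.1) for a sufficiently large $v_0$.

\subsection{Rearranging with a Clique}

Call a clique \emph{$j$-friendly} if every other person is a stranger to at most $j$ of its members. Subsets of $j$-friendly cliques are $j$-friendly.

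\begin{stm}{Lemma 3.1}
For every $j\ge1$ there is $s(j)$ with the following property. Let $X'$ and $Y'$ be graphs of the same order. Suppose that $X'$ is connected and has no path of four vertices that all have degree at most $2$. If $S$ is a $j$-friendly clique of $Y'$ with $|S|\ge s(j)$, then all configurations in which $S$ is connected are equivalent in $\FS(X',Y')$.
\end{stm}
\begin{proof}
Put $\ell=12(j+3)+1$ and $m=\ell+j+4$, and let $s(j)$ be sufficiently large.

\step{Step 1: Every position $a$ lies in a subtree $K_a$ with at most $m$ vertices and at least $j+3$ leaves.}
If a vertex of degree at least $j+3$ lies within distance $\ell$ of $a$, take a shortest path to it together with $j+3$ of its edges. Otherwise, as $X'$ has at least $s(j)$ vertices, there is a shortest path of length $\ell$ starting at $a$. At least $3(j+3)$ of its interior vertices have degree at least $3$, and so have a neighbor off the path. A vertex off the path has at most three neighbors on it. Hence we can attach $j+3$ leaves to the path.

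\step{Step 2: The basic move.}
Suppose that $S'\subseteq S$ occupies a connected set $B$ and that $x\notin B$. Suppose also that a path in $B+x$ from $x$ to $x'$ misses at least $j$ vertices of $B$. Then the occupant of $x$ can be taken to $x'$ without moving anyone else outside $S'$. Indeed, permute $S'$ so that the strangers of this person are off the path, and let the person walk.

\step{Step 3: Shapes.}
A \emph{shape} is a connected set of $2m$ positions containing some $K_a$. Every shape has a spanning tree with at least $j+3$ leaves. Suppose that $S_1\subseteq S$ occupies a shape $B$, and call the people outside $S_1$ \emph{passengers}. We can do each of the following without moving any other passenger.
\begin{enumerate}
\item[(a)] If $B+x-x'$ is another shape, move the passenger on $x$ to $x'$.
\item[(b)] If $x_1,x_2\notin B$ both have a neighbor in $B$, exchange their occupants.
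\end{enumerate}
For (a), apply Step 2 to a path in the spanning tree. For (b), attach $x_1$ and $x_2$ to the tree as leaves, choose a third leaf $x'$, and make the moves $x_1\to x'$, $x_2\to x_1$, $x'\to x_2$ along the tree. Each path misses at least $j$ other leaves.

Any two shapes are linked by moves of type (a). To see this, first let $B\ne B'$ contain the same $K_a$, and let $C$ be the component of $B\cap B'$ containing $K_a$. Choose $x\in B'\setminus C$ adjacent to $C$, and note that $x\notin B$. Extend a spanning tree of $C+x$ to one of $B+x$, and choose a leaf $x'\notin C+x$. Replacing $B$ by $B+x-x'$ enlarges $C$, so repeating this leads to $B'$. The general case follows because, for adjacent $a$ and $a'$, some shape contains $K_a\cup K_{a'}$.

\step{Step 4: All configurations in which $S_1$ occupies a shape are equivalent.}
Record only the shape and the positions of the passengers. The moves (a) and (b) are reversible and do not depend on who the passengers are. So the permutations of the passengers that can be realized while returning to the same shape form a group, and this group is unchanged by moves.

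Perform a sequence of moves of type (a) whose shapes cover $V(X')$. Every passenger is moved at some point. Two passengers moved in consecutive steps are both adjacent to the shape in between, so by (b) their transposition is in the group. Hence the group is the full symmetric group. Since all shapes are linked and $S_1$ can be permuted freely, the claim follows.

\step{Step 5: Reaching a shape.}
Let $S$ be connected, and let $a$ be one of its positions. List $K_a$ as $x_1=a,x_2,\dots$ so that every initial segment $C_i$ is connected. Suppose that a subset of $S$ occupies a connected set $B\supseteq C_{i-1}$ and that $x_i\notin B$. Choose a connected set $B_1$ with $C_i\subseteq B_1\subseteq B+x_i$ and $|B_1|=|B|+1-j$. Extend a spanning tree of $C_i$ to one of $B_1$, and choose a leaf $x'\notin C_i$. By Step 2, we can move the occupant of $x_i$ to $x'$. Then $|B|-j$ members of $S$ occupy the connected set $B_1-x'\supseteq C_i$. In total we lose at most $jm$ members, so eventually some $S_1\subseteq S$ occupies a shape.

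Finally, fix a configuration $\sigma_0$ in which $S$ occupies a connected set $B_0$ containing a shape. By Step 4, we can reach a configuration that agrees with $\sigma_0$ outside $B_0$. Permuting $S$ then gives $\sigma_0$.
\end{proof}

\subsection{Finding a Connected Clique}

\begin{stm}{Lemma 3.2}
For every constant $s_0$, whp every configuration is equivalent to one in which some clique of size $s_0$ is connected.
\end{stm}
\begin{proof}
Let $t=(k+1)s_0$ and $\Delta=t+k$. By (3.1) and Tur\'an's theorem, any $t$ people contain a clique of size $s_0$. Call a position a \emph{hub} if its degree is at least $\Delta$. Let $m_1=1$, let each of $m_2,\dots,m_{k\Delta+2}$ be sufficiently large in terms of the previous one, and put $R=3k\Delta m_{k\Delta+2}$.

For each position $x$, fix a set $N_1(x)$ of $\min(\deg x,\Delta)$ neighbors. Let $V(x)$ be the set of positions reachable from $x$ in at most $R$ steps, each going from some $v$ to $N_1(v)$. Then $|V(x)|\le\Delta^{R+1}$. Given $\sigma$, let $F(x)\subseteq V(x)$ consist of the positions occupied by strangers of $\sigma(x)$. Call $x$ \emph{free} if $|F(x)|<k$.

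If fewer than $\varepsilon n/4$ positions are free, then among at most $\Delta^{R+1}n$ pairs determined by $\sigma$, at least $(1-\varepsilon/4)kn/2$ are pairs of strangers. The probability that this happens for some $\sigma$ is at most
\[n!\;2^{\Delta^{R+1}n}\;n^{-(2+\varepsilon)(1-\varepsilon/4)n/2}=o(1).\]
So fix $\sigma$ and assume that it has at least $\varepsilon n/4$ free positions. For each of them, $X-F(x)$ is connected.

\step{Case I:} For some free $x$, a hub lies within distance $R-1$ of $x$ in $X-F(x)$. Let $b$ be a nearest one. A shortest path to $b$ lies in $V(x)$, as does $N_1(b)$. So $\sigma(x)$ can walk to $b$, and then has at least $t$ friends on $N_1(b)$. A clique among them, together with $\sigma(x)$, is connected.

\step{Case II:} There is no such hub. Let $X^\circ$ be $X$ with its hubs deleted, and fix a spanning tree of each component of $X^\circ$. For a free $x$, deleting $F(x)$ cuts the tree containing $x$ into at most $k\Delta$ parts. So for some $i\le k\Delta+1$, no part has size in $[m_i,m_{i+1})$. Fix an $i$ that works for at least $\varepsilon n/(4k\Delta+4)$ free positions, and consider only these.

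Put $\rho=k\Delta m_i$. The parts of size less than $m_i$ have fewer than $\rho$ vertices in total, while the ball of radius $\rho$ about $x$ in $X-F(x)$ has more than $\rho$ vertices and no hubs. Hence there is a path $P_x$ of length at most $\rho$ in $X^\circ-F(x)$ from $x$ to a part of size at least $m_{i+1}$. Let $T_x$ be a subtree of that part with $m_{i+1}$ vertices that contains the end of $P_x$.

Each position lies on at most $\Delta^{\rho+1}$ of the paths. By Tur\'an's theorem, there is a set $W$ of our free positions such that $P_{x'}$ avoids $P_x\cup F(x)$ for all distinct $x,x'\in W$, and $|W|/n$ is bounded below by a positive constant that does not depend on $m_{i+1}$. We may therefore assume that $|W|m_{i+1}\ge tn$.

Let each $\sigma(x)$ with $x\in W$ walk along $P_x$. Anyone else who is now on $T_x$ started on $T_x$ or on one of the chosen paths meeting $T_x$. That starting position is in $V(x)\setminus F(x)$, so this person is a friend of $\sigma(x)$. Some position $b$ lies in $t$ of the trees $T_x$ with $x\in W$. Choose a clique $S$ of size $s_0$ among their walkers, and root the spanning tree at $b$.

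Each member of $S$ is a friend of all nonmembers on its path to $b$. As long as some member has a nonmember on its parent position, swap the two. This adds no nonmember to any member's path to $b$, so the swaps remain legal. When the process stops, $S$ is connected.
\end{proof}

\subsection{Endgame}

Choose constants $s_0>s_1>\dots>s_k>2k/\varepsilon$, each sufficiently large in terms of the next. Fix a set $S^{**}$ of $ks_0+s(k)$ people. Whp it is a $k$-friendly clique. By Lemma 3.1, the configurations in which $S^{**}$ is connected are all equivalent. We show that every configuration is equivalent to one of them. By Lemma 3.2, we may start with a connected clique $S_0$ of size $s_0$.

For $S\subseteq S_0$, let $Z(S)$ be the set of people who are strangers to all of $S$. If $|S|\ge s_k$, then $|Z(S)|<k/2$, since otherwise $s_k$ members of $S$ and $\lceil k/2\rceil$ members of $Z(S)$ violate (3.1). Take the largest $t$ for which some $S\subseteq S_0$ has $|S|=s_t$ and $|Z(S)|\ge t$. Put $Z=Z(S)$ and $j=s_{t+1}$. By the maximality of $t$, the clique $S$ is $j$-friendly in $Y'=Y-Z$. Permute $S_0$ so that $S$ is connected.

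Let $X'$ be $X$ with the positions of $Z$ deleted. It is connected, and its minimum degree is at least $3$ unless $k=3$ and $|Z|=1$. The next claim handles this exception.

\begin{stm}{Claim 3.3}
Let $k=3$ and $Z=\{z\}$, and suppose that $X'$ has a vertex of degree $2$. Then we can reach a configuration in which $z$ is on a position of degree $3$ in $X$ and some subset of $S$ of size $s(j)$ is connected.
\end{stm}
\begin{proof}
Call the vertices of degree $2$ in $X'$ \emph{thin}. They have degree $3$ in $X$ and are adjacent to the position of $z$.

At most $2/\varepsilon$ members of $S$ have a stranger in common with $z$. Indeed, take $a=\lfloor2/\varepsilon\rfloor+1$ such members and one common stranger for each, say $a'\le a$ distinct ones. With $z$, these are $1+a+a'$ people spanning at least $2a+a'\ge3(a+a')/2$ pairs of strangers, contrary to (3.1). Discard these members, permuting first so that the rest stay connected.

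Now every stranger of $z$ outside the clique is a friend of the whole clique. So the clique can advance along a shortest path in $X'$ towards the nearest friend $u$ of $z$. At each step, the next person on the path walks to another leaf of a spanning tree of the enlarged set. When the clique is adjacent to $u$, discard the at most $j$ strangers of $u$ in the same way as before, and add $u$. This gives a connected clique $S'$ that is $(j+1)$-friendly in $Y'$.

Suppose that $S'$ occupies no thin position. Let $A$ be the component of the non-thin positions of $X'$ that contains it. The subgraph of $X'$ induced on $N[A]$ contains a thin position. It satisfies the hypothesis of Lemma 3.1, because each of its thin positions has a neighbor in $A$. So we can move $S'$ onto a connected set containing a thin position.

Put $u$ on that position and swap $u$ with $z$. The rest of $S'$ occupies at most two connected sets, and the larger has at least $s(j)$ members.
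\end{proof}

In the situation of Claim 3.3, replace $S$ by this subset and redefine $X'$, which now has at most three vertices of degree $2$. In all cases, Lemma 3.1 applies to $X'$, $Y'$ and $S$.

Since $S^{**}$ is $k$-friendly, it has a subset $S^*$ of size $s(k)$ such that $S\cup S^*$ is a clique. In particular $S^*\cap Z=\emptyset$. By Lemma 3.1, we can make $S\cup S^*$ connected, and then permute it to make $S^*$ connected. The clique $S^*$ is $k$-friendly in all of $Y$. So Lemma 3.1, applied to $X$, $Y$ and $S^*$, lets us make $S^{**}$ connected. This proves Theorem 1.3 for fixed $k$.

\section{Upper Bounds for Large Connectivity: Theorem 1.3}

It remains to prove Theorem 1.3 for $k\ge k_0$, where $k_0$ is a constant depending only on $\varepsilon$.

\subsection{Rearranging with a Team}

A \emph{crew} for a set of people $W$ is a set $S\subseteq W$ such that $Y|_S$ is $4$-connected and everyone in $W\setminus S$ has at least four friends in $S$. A \emph{team} for $W$ is a union $T=S_1\sqcup S_2$ of two disjoint crews for $W$.

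A \emph{camp of width $w$} is a pair $(A,B)$ of sets of positions such that $A$ is connected, $A\subseteq B\subseteq N[A]$, and every vertex of $A$ has at least $w$ neighbors in $B$. A set of people is \emph{gathered} in the camp if it stands within $N[a]\cap B$ for some $a\in A$.

\begin{stm}{Lemma 4.1}
Let $\sigma$ and $\tau$ be configurations that agree outside $B$, where $(A,B)$ is a camp of width $w$. Let $T=S_1\sqcup S_2$ be a team for $\sigma(B)$ with $|T|\le w$ that is gathered in both. Then $\sigma$ is equivalent to a configuration that differs from $\tau$ only by a permutation of $S_1$. If $Y|_{S_1}$ is not bipartite, then $\sigma$ is equivalent to $\tau$.
\end{stm}
\begin{proof}
All neighborhoods are taken in $X|_B$. Let $a,a'\in A$ be adjacent, and let $S\in\{S_1,S_2\}$.

\step{Step 1.} If all but at most one member of $S$ stand on $N[a]$, then the people on $N[a]$ induce a $3$-connected graph. By Theorem 2.1, they can be rearranged in any way, up to a transposition of the occupants of two prescribed neighbors of $a$. In particular, any one of them can be brought to $a'$.

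\step{Step 2.} Suppose that $S$ stands on $N[a]$. We claim that any rearrangement of $N[a]\cup N[a']$ that leaves $S$ on $N[a]$ can be achieved, up to a permutation of $S$.

Let $z$ stand on $x\in N[a']\setminus N[a]$, and let $z'\notin S$ stand on $N[a]$. Choose a path $z=y_0,y_1,\dots,y_m=z'$ in $Y$ with its interior in $S$. For $i=1,\dots,m$, bring $y_i$ to $a'$ by Step 1 and swap it with $y_{i-1}$, who is on $x$. This puts $z'$ on $x$ and $z$ on $N[a]$, and changes nothing outside $N[a]+x$. Since $N[a]$ holds someone outside $S$, such exchanges let us fill $N[a']\setminus N[a]$ as desired. Step 1 then arranges $N[a]$.

\step{Step 3.} Suppose that $T$ stands on $N[a]$. Then any rearrangement of $N[a]\cup N[a']$ that puts $T$ on $N[a']$ can be achieved, up to a permutation of $S_1$. Indeed, use Step 2 with $S_2$ at $a$ to put $S_1$ on $N[a']$, and then use it with $S_1$ at $a'$. As $|N[a']|>|T|$, the team can thus travel along paths in $A$ and carry one other person with it.

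\step{Step 4.} List $A$ as $a_1,a_2,\dots$ so that $T\subseteq\tau(N[a_1])$ and every initial segment $A_i$ is connected. We show by downward induction on $i$ that we can reach a configuration that agrees with $\tau$ outside $N[A_i]$ and has $T$ gathered at a vertex of $A_i$.

Suppose that this holds for some $i>1$. Move $T$ to a neighbor $a\in A_{i-1}$ of $a_i$, and treat each $x\in N[A_i]\setminus N[A_{i-1}]$ in turn. The person $\tau(x)$ is not in $T$. If this person is on $N[A_{i-1}]$, the team fetches them to $N[a]$ by Step 3, changing nothing outside $N[A_{i-1}]$. Step 2 then exchanges $\tau(x)$ with the occupant of $x$. This completes the induction. For $i=1$, Step 1 finishes the proof, with no ambiguity if $Y|_{S_1}$ is not bipartite.
\end{proof}

\subsection{Beginning of Main Proof}

By (2.1), we have $pk\le3\log n$, and either $p\ge1/2$ or $pk\ge\log n$. In particular, $pk$ exceeds any given constant when $k_0$ and $n$ are large.

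\begin{stm}{Lemma 4.2}
For every $a>0$ there is $\gamma(a)>0$ such that whp
\[e(T,H)\le apk|T|\quad\text{for all sets of people with }|H|\le\min(|T|,\gamma(a)k).\]
In particular, every subgraph of $Y$ of minimum degree greater than $apk$ has more than $\gamma(a)k$ vertices.
\end{stm}
\begin{proof}
If $p\ge1/2$, any $\gamma\le a/2$ works. Otherwise, a violation with $|T|=t$ gives at least $apkt/2$ edges among at most $\gamma kt$ pairs. This has probability at most $(2e\gamma/a)^{apkt/2}\le n^{-3t}$ for small $\gamma$. There are at most $(n+1)^{2t}$ choices of $T$ and $H$.
\end{proof}

Now fix constants
\[\varepsilon\gg\eta\gg\eta_1\gg\beta\gg c\gg1/k_0,\]
each sufficiently small in terms of the previous ones, and put $r=\lceil cpk\rceil\le2cpk$. We assume Lemma 4.2 for the finitely many values of $a$ used below. A person is \emph{$Q$-good} if they have at least $r$ friends in $Q$. If $Y|_Q$ is $r$-connected, then all members of $Q$ are $Q$-good, and adding $Q$-good people to $Q$ preserves $r$-connectivity.

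Let $k_1=2k$ if $k\le n/10$, and let $k_1=\beta k$ otherwise. Fix disjoint sets $S_1^*,S_2^*$ of $s=\lfloor k/(2+\varepsilon/2)\rfloor$ people each, and let $T^*=S_1^*\cup S_2^*$. Then
\[0.95k\le|T^*|\le(1-\varepsilon/5)k\qquad\text{and}\qquad\lambda(s-1)\ge(1+\varepsilon/5)\log n.\]

\begin{stm}{Lemma 4.3}
Whp the following hold.
\begin{enumerate}
\item[(a)] If $|Q|\ge k_1$, then fewer than $3k/4$ people outside $Q$ are not $Q$-good.
\item[(b)] For $i=1,2$, every person is $S_i^*$-good, and $Y|_{S_i^*}$ is $4$-connected and not bipartite.
\item[(c)] Every $R\subseteq T^*$ with $1\le|R|\le3k/4$ has a member that is $(T^*\setminus R)$-good.
\end{enumerate}
\end{stm}
\begin{proof}
(a) A violation gives disjoint sets $Q,Z$ with $|Q|=\lceil k_1\rceil$, $|Z|=\lceil3k/4\rceil$ and $e(Z,Q)\le2cpk|Z|$. We apply Lemma 2.4. If $k\le n/10$, the probability of a violation is at most $n^{2k+|Z|}n^{-4|Z|}\le n^{-k/4}$. Otherwise it is at most $4^ne^{-\lambda\beta k^2/2}\le4^nn^{-\beta n/10}$.

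(b) By Lemma 2.4, a given person fails to be $S_i^*$-good with probability at most $n^{-1-\varepsilon/10}$. The graph $Y|_{S_i^*}$ is $\G(s,p)$ with $\lambda s\ge(1+\varepsilon/5)\log s$. If $s\to\infty$, it is whp $4$-connected and contains a triangle \cite[Chapters 4 and 7]{Bol}. If $s$ is bounded, then $p\to1$ and it is complete whp. The general case follows by passing to subsequences.

(c) Let $m=\min(|R|,|T^*\setminus R|)$. There are at least $\max(ms,|R|k/5)$ pairs between $R$ and $T^*\setminus R$, and a violation means that fewer than $r|R|$ of them are edges. By Lemma 2.4, this has probability at most $n^{-(1+\varepsilon/10)m}$. There are at most $2n^m$ sets $R$ for each $m\ge1$.
\end{proof}

We assume these properties from now on. The set $T^*$ is a team for $V(Y)$, and $(V(X),V(X))$ is a camp of width $k$. By Lemma 4.1, all configurations in which $T^*$ stands within a closed neighborhood lie in a single component of $\FS(X,Y)$. We call it the \emph{main component}. Our goal is to show that it contains every configuration.

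The group that collects $T^*$ will use small teams, chosen anew as it travels.

\begin{stm}{Lemma 4.4}
Suppose that $Y|_Q$ is $r$-connected, $Q\subseteq W$, $|W|\le10k$, and everyone in $W$ is $Q$-good. Then $Q$ contains a team for $W$ of size at most $\eta k/2$.
\end{stm}
\begin{proof}
We find eight disjoint sets $D_1,\dots,D_8\subseteq Q$ of total size at most $\eta k/2$, each connected in $Y$ and containing a friend of everyone in $W$. The union of any four of them is a crew, since deleting three people leaves one of the four intact.

\step{Step 1: Bounding the overlaps.}
Let $r'=\lfloor r/2\rfloor$, $\gamma=\min(1,\gamma(c/2))$ and $D=\lceil10r/\gamma\rceil$. We claim that each $z\in W$ can choose a set $F(z)$ of $r'$ friends in $Q$ so that nobody is chosen more than $D$ times. By the max-flow min-cut theorem, it suffices to check that
\[e(T,Q\setminus H)+D|H|\ge r'|T|\qquad\text{for all }T\subseteq W,\ H\subseteq Q.\]
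If $D|H|<r'|T|$, then $|H|\le\min(|T|,\gamma k)$. Lemma 4.2 gives $e(T,H)\le r|T|/2$, so $e(T,Q\setminus H)\ge r|T|/2$, as needed.

\step{Step 2: Domination.}
Color $Q$ at random with $M=\lceil320/\eta\rceil$ colors. The event that some color appears fewer than $r'/(2M)$ times on $F(z)$ has probability at most $Me^{-r'/(8M)}$. It is independent of all but $r'D=O(r^2)$ of the other such events. As $r$ is large, the Lov\'asz Local Lemma gives a coloring that avoids them all. Let $C_1,\dots,C_8$ be the eight smallest classes. Their total size is at most $\eta k/4$, and everyone in $W$ has at least $d=r/(5M)$ friends in each.

\step{Step 3: Connection.}
By Lemma 4.2, there is a constant $m=m(c,\eta)$ such that, whenever $|P|<d/2$, the eight graphs $Y|_{C_i\setminus P}$ have at most $m$ components in total. We may assume that $d$ is much larger than $m^2$. Start with $P=\emptyset$. As long as deleting at most $2m$ more people increases the total number of components, add them to $P$. This stops with $|P|\le2m^2$.

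Call the components of $Y|_{C_i\setminus P}$ the \emph{$i$-blocks}. Each remains connected after any $2m$ people are deleted. Everyone in $W$ has more than $2m$ friends in some $i$-block. Choose one such block as that person's \emph{$i$-label}. A member of an $i$-block is necessarily labeled by it.

For each $i$, we join the $i$-blocks into a tree, one link at a time, using two new people for each link. Fewer than $2m<r$ people have been used before any step, so the unused members of $Q$ form a connected set that meets every block. Hence there are two unused friends in $Q$ whose $i$-labels are not yet joined. Use them to link these labels. Let $R_i$ be the set of people used for $i$, and let $R=\bigcup_iR_i$, so that $|R|\le2m$. The sets $D_i=(C_i\setminus(P\cup R))\cup R_i$ have the required properties.
\end{proof}

\subsection{On Mobile Sets}

A set of people $Q$ is \emph{mobile} in $\sigma$ if $Y|_Q$ is $r$-connected and there is a camp $(A,B)$ of width $\eta k$, with $|B|\le5k$, such that:
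\begin{itemize}
\item $Q\subseteq\sigma(B)$, and everyone on $B$ is $Q$-good;
\item $Q$ contains a team $T$ for $\sigma(B)$, with $|T|\le\eta k/2$, that is gathered in $(A,B)$.
\end{itemize}

Suppose that $Q$ is mobile, and let $(A',B')$ be a camp of width $\eta k$ with $A\subseteq A'$, $B\subseteq B'$ and $|B'|\le10k$, all of whose occupants are $Q$-good. Lemma 4.4 gives a team $T'\subseteq Q$ for $\sigma(B')$ of size at most $\eta k/2$. By Lemma 4.1, the team $T$ can gather $T\cup T'$ in $(A,B)$. Applying Lemma 4.1 again, now with $T'$, we obtain:
\begin{equation}\tag{4.1}
\begin{gathered}
\text{any rearrangement of $B'$ that leaves $T'$ gathered in $(A',B')$}\\
\text{can be achieved, up to a permutation of $T'$.}
\end{gathered}
\end{equation}

\begin{stm}{Lemma 4.5}
Let $Q$ be mobile in $\sigma$. Consider the subgraph of $X$ induced on the positions of the $Q$-good people, and let $K$ be its component containing the camp. Suppose that $X|_K$ has minimum degree at least $\eta k$. If $Q\subseteq Q'\subseteq\sigma(K)$ and $|Q'|\le4k$, then $\sigma$ is equivalent to a configuration in which $Q'$ is mobile.
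\end{stm}
\begin{proof}
For each $a\in K$ there is a camp $(A_a,B_a)$ of width $\eta k$ inside $K$ with $a\in A_a$ and $\min(4k,|K|)\le|B_a|\le5k$. To build it, grow $A_a$ from $a$ one vertex at a time, adding each new vertex and $\lceil\eta k\rceil$ of its neighbors in $K$ to $B_a$.

Let $(A,B)$ be the current camp, and let $a\in K\cap N[A]$. Apply (4.1) to $(A\cup A_a,B\cup B_a)$. Let $P$ consist of the members of $Q'$ on $B\cup B_a$. We can move $P$ onto $B_a$ with $T'$ gathered at $a$, and then $P$ is mobile with camp $(A_a,B_a)$. The set of people on $K$ has not changed, and they are all $P$-good because $P\supseteq Q$.

Repeat this along a walk through all of $K$. A member of $Q'$ does not move until it is collected, so all of $Q'$ is collected in the end.
\end{proof}

For each position $x$, fix a set $N_0(x)$ of exactly $k$ of its neighbors.

\begin{stm}{Lemma 4.6}
If $Q$ is mobile in $\sigma$ and $k_1\le|Q|\le3k$, then $\sigma$ is in the main component.
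\end{stm}
\begin{proof}
By Lemma 4.3(a), fewer than $3k/4$ people are not $Q$-good. As $X$ is $k$-connected, the positions of the $Q$-good people induce a connected graph of minimum degree at least $k/4$. By Lemma 4.5, we can therefore add any $Q$-good member of $T^*$ to $Q$. Repeat this for as long as possible, noting that $|Q|$ stays at most $4k$.

Suppose that $R=T^*\setminus Q$ is nonempty at the end. No member of $R$ is $Q$-good, so $|R|<3k/4$. Since $T^*\setminus R\subseteq Q$, this contradicts Lemma 4.3(c).

Hence $T^*\subseteq Q$, and everyone is $Q$-good by Lemma 4.3(b). Choose $a\in A$ and apply (4.1) to $(A,B\cup N_0(a))$. Since $|T'\cup T^*|\le k$, we can put $T'\cup T^*$ on $N_0(a)$.
\end{proof}

\subsection{On Seeds}

From now on, when $\sigma$ is given, we identify each position with its occupant. For a fixed $\sigma$, the graph $Y$ is then $\G(n,p)$ on the vertex set $V(X)$.

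An \emph{arc} is a pair $(x,b)$ with $b\in N_0(x)$. It is \emph{friendly} if $x$ and $b$ are friends. For each $b$, split the tails of the arcs into $b$ into as few groups of size at most $k$ as possible, and add $N_0(b)$ to each group. This gives at most $2n$ \emph{stars} $(b,\Lambda)$, with $N_0(b)\subseteq\Lambda\subseteq N(b)$ and $|\Lambda|\le2k$. Each arc $(x,b)$ is assigned to one star $(b,\Lambda)$ with $x\in\Lambda$. The stars depend only on $X$.

A \emph{seed} in the star $(b,\Lambda)$ is a set $Q$ with $b\in Q\subseteq\Lambda+b$ and $|Q|\ge\beta k$ such that $Y|_Q$ is $r$-connected. We first show that a seed outside the main component is blocked by a set that is cheap to describe.

\begin{stm}{Lemma 4.7}
For each position $b$ there is a family $\mathcal Z(b)$ of at most $n+2^{3k/\eta}$ sets of $k$ positions, depending only on $X$, with the following property. If $\sigma$ is not in the main component and $Q$ is a seed in a star $(b,\Lambda)$, then some $Z\in\mathcal Z(b)$ holds fewer than $\eta k$ people who are $Q$-good.
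\end{stm}
\begin{proof}
Put all the sets $N_0(x)$ into $\mathcal Z(b)$. If $k\le n/10$, then for each connected set $C$ with $|C|<2k$, fix a set $\partial C$ of $k$ positions in $N[C]\setminus C$. This is possible because $X$ is $k$-connected. Put $\partial C$ into $\mathcal Z(b)$ whenever $C$ arises from $\{b\}$ in at most $2/\eta$ steps, each of which adds to the current set $C'$ a subset of $\partial C'$. There are at most $2^{3k/\eta}$ such sets.

Suppose that every $Z\in\mathcal Z(b)$ holds at least $\eta k$ people who are $Q$-good. Then every position has at least $\eta k$ neighbors that are $Q$-good. Let $B$ consist of $Q$ and $\lceil\eta k\rceil$ such neighbors of $b$. Lemma 4.4 gives a team for $B$ inside $Q$, and it is gathered at $b$ because all of $Q$ is. So $Q$ is mobile with camp $(\{b\},B)$, and the component $K$ in Lemma 4.5 has minimum degree at least $\eta k$.

If $k>n/10$, then Lemma 4.6 applies to $Q$. Otherwise, start from $C=\{b\}$ and repeatedly add the $Q$-good positions of $\partial C$. Each step adds at least $\eta k$ positions, so $|K|\ge2k$. Lemma 4.5 then gives a mobile set $Q'$ with $2k\le|Q'|\le3k$, and Lemma 4.6 applies to $Q'$. In both cases $\sigma$ is in the main component, a contradiction.
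\end{proof}

Next we show that seeds are plentiful. A person $x$ is \emph{sociable} if $x$ has at least $\eta pk$ friends in $N_0(x)$, and also at least $\eta pk$ friends in $N_0(b)$ for every friend $b\in N_0(x)$.

\begin{stm}{Lemma 4.8}
Whp, for every $\sigma$ and every set $U$ of at least $\eta n$ sociable people, some seed contains at least $\beta k$ members of $U$.
\end{stm}
\begin{proof}
First fix $\sigma$ and arbitrary sets $U,I\subseteq V(X)$. For each star $(b,\Lambda)$ with $b\in I$, make the following definitions. Call $x\in U\cap(\Lambda\setminus I)$ \emph{heavy} if it has at least $\eta pk/2$ friends in $\Lambda\setminus I$. As long as some subset of $\Lambda\setminus I$ is $r$-connected in $Y$ and contains at least $\beta k$ heavy people not yet covered, choose the first such subset in a fixed order and call it a \emph{piece}. There are at most $2/\beta$ pieces. Let $E$ be the set of heavy people in no piece.

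\step{Step 1: Lemma 4.2 implies $|E|<\eta_1k$.}
Otherwise, the edges of $Y|_{\Lambda\setminus I}$ that meet $E$ form a graph of average degree at least $\eta\eta_1pk/4$. By Theorem 2.3, it has an $\ell$-connected subgraph $H$ with $\ell\ge\eta\eta_1pk/20\ge r$. Every edge of $H$ meets $E$, so
\[e(V(H),V(H)\cap E)\ge\eta\eta_1pk|V(H)|/40.\]
We may assume that $\beta\le\gamma(\eta\eta_1/50)$. Then Lemma 4.2 gives $|V(H)\cap E|>\beta k$, so $V(H)$ could have been chosen as a further piece.

\step{Step 2: Few friendly arcs start in the sets $E$.}
Call an arc $(x,b)$ with $b\in I$ \emph{exceptional} if $x$ lies in the set $E$ of the star to which the arc is assigned. The sets $E$ depend only on friendships outside $I$. Condition on these friendships, and suppose that all the sets $E$ have size less than $\eta_1k$. There are then at most $2\eta_1kn$ exceptional arcs. They are distinct pairs with one end in $I$, so they are friendly independently with probability $p$.

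If $p\ge1/2$, there are fewer than $\eta^2pkn/16$ exceptional arcs altogether. If $pk\ge\log n$, the probability that at least $\eta^2pkn/16$ of them are friendly is at most
\[(32e\eta_1/\eta^2)^{\eta^2pkn/16}\le n^{-2n}.\]
There are $n!\,4^n$ triples $(\sigma,U,I)$. So whp every triple has fewer than $\eta^2pkn/16$ friendly exceptional arcs.

\step{Step 3: Choosing $I$.}
Now let $U$ be as in the statement. At least $\eta^2pkn$ friendly arcs $(x,b)$ start in $U$. Choose $I$ uniformly at random. For each of these arcs, with probability at least $1/8$ we have $b\in I$, $x\notin I$, and at least half of the friends of $x$ in $N_0(b)$ lie outside $I$. In that case $x$ is heavy in the star of the arc. Fix an $I$ for which this happens for at least $\eta^2pkn/8$ arcs.

By Step 2, at least $\eta^2pkn/16$ friendly arcs start in a piece of their star. There are at most $4n/\beta$ pieces over all stars. So some piece of some star $(b,\Lambda)$ contains at least $\beta\eta^2pk/64\ge r$ friends of $b$. Adding $b$ to this piece gives the required seed.
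\end{proof}

\subsection{Endgame}

Assume the conclusion of Lemma 4.8, and suppose that some $\sigma$ is not in the main component. We extract from $\sigma$ a large set of pairs containing very few friends.

Choose seeds $Q_1,Q_2,\dots$, in stars $(b_i,\Lambda_i)$, for as long as the set $P_i=Q_i\setminus\bigcup_{j<i}Q_j$ can be made to have size at least $\beta k$. There are at most $n/(\beta k)$ of them. By Lemma 4.7, for each $i$ some member of $\mathcal Z(b_i)$ has a subset $Z_i$ of size at least $(1-\eta)k$ in which nobody is $Q_i$-good. In particular, $Z_i$ is disjoint from $P_i$, and $e(Z_i,P_i)\le rk$.

By Lemma 4.8, fewer than $\eta n$ sociable people lie in none of the chosen seeds. Let $J$ be the set of people who are not sociable and lie in none of them. Each $x\in J$ has a \emph{witness} $b(x)$, which is either $x$ or a friend of $x$ in $N_0(x)$, such that $x$ has fewer than $\eta pk$ friends in $N_0(b(x))$. Let $F$ be the set of pairs $\{x,b(x)\}$ with $b(x)\ne x$. These are all edges of $Y$, and $|F|\le n$.

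Consider the ordered pairs in the sets
\[P_i\times Z_i\qquad\text{and}\qquad\{x\}\times\big(N_0(b(x))-x\big)\quad(x\in J).\]
At least $(1-\eta)n$ people are each the first entry of at least $(1-\eta)k$ of them. Let $\Pi$ be the set of underlying unordered pairs that are not in $F$. Then
\[|\Pi|\ge(1-3\eta)kn/2,\qquad|\Pi\cap E(Y)|\le\eta pkn+rn/\beta\le5\eta p|\Pi|.\]

For fixed $\sigma$ and a fixed choice of the sets $P_i,Z_i,J$ and the witnesses, Lemma 2.4 bounds the probability that $F\subseteq E(Y)$ and that $\Pi$ contains so few edges by
\begin{equation}\tag{4.2}
p^{|F|}\exp\big(-(1-\varphi(5\eta))(1-3\eta)\lambda kn/2\big)\le p^{|F|}\,n^{-(1+\varepsilon/3)n}.
\end{equation}
It remains to sum over the choices.
\begin{itemize}
\item There are at most $n^n$ choices of $\sigma$ and $2^n$ choices of $J$.
\item Each pair $(P_i,Z_i)$ has at most $2n\cdot2^{2k+1}(n+2^{3k/\eta})2^k\le n^22^{4k/\eta}$ possibilities. So the whole list has at most $n^{2n/(\beta k)}e^{O(n)}\le n^{\varepsilon n/10}$ possibilities, since $k\ge k_0$.
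\item Given $J$, the witnesses are determined by $F$ together with a choice, for each pair in $F$, of which of its ends use it. The pairs in $F$ come from the $kn$ arcs. So the sum of $p^{|F|}$ over all choices of witnesses is at most
\[\sum_{j\le n}\frac{(3pkn)^j}{j!}\le(3epk)^n\le(9e\log n)^n=n^{o(n)}.\]
\end{itemize}
Combined with (4.2), the total probability is at most $n^{-(\varepsilon/3-\varepsilon/10-o(1))n}=o(1)$. Hence whp every configuration lies in the main component. This completes the proof of Theorem 1.3.

\section{Lower Bounds: Proposition 1.5}

We must show that whp the complement of $Y$ contains a copy of $X$. By monotonicity, we may assume that $\varepsilon<1$ and that this complement is $\G(n,q)$ with $q=n^{-(2-\varepsilon)/k}$. We use the following two results.

\begin{stm}{Theorem 5.1 \textnormal{(\cite{Rio})}}
Let $X$ have $n$ vertices, at least $n$ edges, and maximum degree $\Delta$. Let $g$ be the maximum of $|E(H)|/(|V(H)|-2)$ over subgraphs $H$ with at least three vertices. If $qn^2$, $(1-q)\sqrt n$ and $nq^g/\Delta^4$ all tend to infinity, then whp $\G(n,q)$ contains $X$.
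\end{stm}

\begin{stm}{Theorem 5.2 \textnormal{(\cite{FKNP})}}
There is an absolute constant $C$ with the following property. Let $X$ have $n$ vertices and at least $n$ edges. Suppose that a uniformly random copy of $X$ in $K_n$ contains each set $F$ of edges with probability at most $\kappa^{-|F|}$. If $q\ge C\log n/\kappa$, then whp $\G(n,q)$ contains $X$.
\end{stm}

\step{Case I:} $k\ge16/\varepsilon$. A subgraph of $X$ on $v$ vertices has at most $\min(\binom v2,kv/2)$ edges, so $g\le k/2+2$. Thus $nq^g\ge n^{\varepsilon/2-4/k}\ge n^{\varepsilon/4}$. Since $k$ and $1/(1-q)$ are both $n^{o(1)}$, Theorem 5.1 applies.

\step{Case II:} $k<16/\varepsilon$. Let $F$ be isomorphic to a subgraph of $X$, with $f$ edges, $v\le2f$ vertices, $t$ components and no isolated vertices. A random copy of $X$ contains $F$ with probability at most
\[\frac{n^tk^{v-t}}{n(n-1)\cdots(n-v+1)}\le(ek)^vn^{-(v-t)}.\]
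As $X$ is $k$-regular and $k$-edge-connected, a component with $u<n$ vertices has at most $k(u-1)/2$ edges. So $v-t\ge2f/k$, unless $F$ is connected and spanning. In that case $v-t\ge2f/k-1$ and $n\le2^f$. Either way, the probability is at most $(2e^2k^2n^{-2/k})^f$. Theorem 5.2 applies with $\kappa=n^{2/k}/(2e^2k^2)$, and this completes the proof.

\section{Future Work}

When $k$ is a power of $n$, the point at which the complement of $Y$ stops containing $X$ can depend on the structure of $X$. We expect that it still determines the threshold.

\begin{stm}{Conjecture 6.1}
Let $X$ be $k$-regular and $k$-connected, with $k\ge2$ and $k=o(n)$. Then the thresholds for $\FS(X,\G(n,p))$ to be connected and to have no isolated vertex agree up to a factor $1+o(1)$ in $\log\frac1{1-p}$.
\end{stm}

Corollary 1.6 confirms this for $k=n^{o(1)}$. For graphs with small cuts, the example after Theorem 1.3 shows that other obstructions appear. On the other hand, a few small cuts need not matter: by Wilson's theorem, $p=(1+\varepsilon)\log n/n$ suffices for a star.

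\begin{stm}{Problem 6.2}
For an arbitrary connected graph $X$, determine the threshold value of $\log\frac1{1-p}$ in Problem 1.2 up to a constant factor.
\end{stm}

Finally, it would be interesting to know the order of the diameter of $\FS(X,Y)$, and the mixing time of random friendly swaps, under the hypothesis of Theorem 1.3.

\end{document}
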